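\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newenvironment{proof}[1][Proof]{\noindent\textit{#1.} }{\hfill\rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{\textbf{Spreading speeds for prey-predator systems:\\ an elementary proof by the heat kernel}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the spreading theorems of Ducrot, Giletti and Matano for prey-predator systems in $\R^N$, under their hypotheses and for any ratio of the diffusivities. The interaction between the species is handled by one application of H\"older's inequality: a damped Duhamel integral of either density is bounded by a power of that density at the same point. One explicit barrier then yields all the lower bounds, with a constant independent of the speed. The proof uses no limiting entire solutions, Liouville theorems, persistence theory or scalar spreading results.

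\vspace{0.2in}\noindent\textbf{Key words} Spreading speeds, prey-predator systems, heat kernel, pointwise estimates.

\vspace{0.1in}\noindent\textbf{2020 Mathematics Subject Classification} 35K57, 35B40, 92D25.
\end{abstract}

\section{Introduction}

This paper concerns the invasion of an empty habitat by a prey $u$ and its predator $v$, as described by the system
\begin{equation}\label{sys}
\begin{cases}
(\partial_t-d\Delta)u=uF(u,v),\\
(\partial_t-\Delta)v=vG(u,v),
\end{cases}
\qquad t>0,\ x\in\R^N,
\end{equation}
with $d>0$. The initial data satisfy
\begin{equation}\label{data}
u_0,v_0\in C_c(\R^N),\qquad 0\le u_0\le1,\quad v_0\ge0,\qquad u_0\not\equiv0,\quad v_0\not\equiv0 .
\end{equation}
We work under the three hypotheses of Ducrot, Giletti and Matano \cite{DGM}.

\begin{assumption}\label{assF}
$F\in C^1([0,\infty)^2)$, and
\begin{itemize}
\item[$(a)$] $F(u,\cdot)$ is strictly decreasing whenever $u>0$;
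\item[$(b)$] $F(\cdot,0)$ is positive on $[0,1)$ and vanishes at $1$;
\item[$(c)$] $F(u,0)\le F(0,0)$ for $u\ge0$.
\end{itemize}
\end{assumption}

\begin{assumption}\label{assG}
$G\in C^1([0,\infty)^2)$ is nondecreasing in $u$ and nonincreasing in $v$, and $G(0,0)<0<G(1,0)$.
\end{assumption}

As is standard, bounded uniformly continuous data with $0\le u_0\le1$ and $v_0\ge0$ give rise to a global classical solution with $0\le u\le1$ and $v\ge0$.

\begin{assumption}[Weak dissipativity]\label{assU}
For every $\kappa>0$, the solutions issued from such data with $v_0\le\kappa$ have a common bound on $[0,\infty)\times\R^N$.
\end{assumption}

The basic example is the Lotka-Volterra system, where $F=1-u-bv$ and $G=\mu bu-a$ with positive constants such that $\mu b>a$; see \cite{DGM} for others.

For a scalar monostable equation, spreading speeds go back to Aronson and Weinberger \cite{AW}. Their method rests on the comparison principle, which \eqref{sys} lacks. The speeds of both species were nevertheless determined in \cite{DGM}. The lower bounds are obtained there in the spirit of uniform persistence theory: first along a sequence of times on each ray, then for all large times on each ray, and finally on expanding balls.

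An easier route was found by Ducrot and Jin \cite{DJ}, for time heterogeneous systems. They compare the two species pointwise and thereby reduce the problem to scalar KPP equations. The underlying facts are that the predator is scarce where the prey is scarce, and that, within its range, the prey is close to $1$ where the predator is scarce. This method has recently been applied to shifting environments by Jin \cite{Jin} and to a road-field model by Xu, Ruan and Wang \cite{XRW}. The comparisons are proved by contradiction. One extracts an entire solution by parabolic estimates, removes one component by the strong maximum principle, and identifies the other by a Liouville-type argument; see for instance \cite[Lemmas 3.4 and 4.1]{Jin}. Scalar spreading theory then completes the proof.

We take from Ducrot and Jin the plan of proving these two facts. Our contribution is to obtain both by direct computation from a single inequality, Lemma~\ref{lem:holder}, so that the whole limiting procedure disappears. The first fact, for example, takes the explicit form
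\[
v(t,x)\le Me^{-at}+Cu(t,x)^\theta\qquad\text{for all }t>0,\ x\in\R^N .
\]
The scalar theory is in turn replaced by a first contact argument, Lemma~\ref{lem:barrier}, which applies without change to $u$, $v$ and $1-u$. Beyond calculus, we use only Duhamel's formula and H\"older's inequality.

Both lemmas have antecedents. Bounding nearby values of a solution by a power of its value at one point, through H\"older's inequality on the heat kernel, is the idea of the local-in-time Harnack inequality of Bouin, Henderson and Ryzhik \cite[Proposition 1.2]{BHRy}. They use it to compare a nonlocal KPP equation with a local one. Lemma~\ref{lem:holder} is a variant for two diffusivities, integrated in time. Compactly supported sub-solutions moving below the KPP speed are classical \cite{AW,BHN,BHRo}. Ours is arranged so that its height does not depend on its speed.

\section{Main results}

\subsection{The spreading theorems}

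The linear speeds of the prey alone, and of the predator when $u\equiv1$, are
\[
c^*=2\sqrt{dF(0,0)},\qquad c^{**}=2\sqrt{G(1,0)} .
\]
The following are Theorems 2.1 and 2.2 of \cite{DGM}. In both, Assumptions \ref{assF}--\ref{assU} are in force and $(u,v)$ solves \eqref{sys}--\eqref{data}.

\begin{theorem}[Slow predator]\label{th:slow}
Suppose that $c^{**}<c^*$.
\begin{itemize}
\item[$(i)$] If $c>c^*$, then $\displaystyle\lim_{t\to\infty}\sup_{\|x\|\ge ct}u(t,x)=0$.
\item[$(ii)$] If $c^{**}<c_1<c_2<c^*$ and $c>c^{**}$, then
\[
\lim_{t\to\infty}\ \sup_{c_1t\le\|x\|\le c_2t}|1-u(t,x)|=0,\qquad
\lim_{t\to\infty}\sup_{\|x\|\ge ct}v(t,x)=0 .
\]
\item[$(iii)$] There is $\varepsilon>0$ such that, for every $c\in[0,c^{**})$,
\begin{equation}\label{final}
\liminf_{t\to\infty}\inf_{\|x\|\le ct}\min\{u(t,x),\,1-u(t,x),\,v(t,x)\}\ge\varepsilon .
\end{equation}
\end{itemize}
\end{theorem}

\begin{theorem}[Fast predator]\label{th:fast}
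Suppose that $c^{**}\ge c^*$.
\begin{itemize}
\item[$(i)$] If $c>c^*$, then $\displaystyle\lim_{t\to\infty}\sup_{\|x\|\ge ct}\big(u(t,x)+v(t,x)\big)=0$.
\item[$(ii)$] There is $\varepsilon>0$ such that \eqref{final} holds for every $c\in[0,c^*)$.
\end{itemize}
\end{theorem}

\begin{remark}
In both theorems $\varepsilon$ is chosen before $c$. We prove them in this form, in which they are stated in \cite{DGM}; the lemmas of \cite[Section 5]{DGM} allow the constant to depend on the speed. Our $\varepsilon$ depends only on $d$, $N$, $F$, $G$ and an upper bound for $v$, and Assumption~\ref{assU} serves only to supply that bound.
\end{remark}

The paper \cite{DGM} also contains a criterion for Assumption~\ref{assU}, remarks on non-KPP growth of the prey, and a convergence result deduced from the two theorems when $d=1$ and a Lyapunov function exists. We do not revisit these complements.

\subsection{Outline of the paper}

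We proceed from the outside inwards. Section~\ref{sec:upper} proves the heat kernel inequality and all the upper estimates. Section~\ref{sec:prey} constructs the barrier, shows that the prey spreads at speed $c^*$, and treats the zone between the two fronts. Section~\ref{sec:final} proves \eqref{final}.

Throughout, $M\ge1$ is an upper bound for $v$, and $K>0$ bounds the absolute values of $F$, $G$ and their first partial derivatives on $[0,1]\times[0,M]$. We put $a=-G(0,0)>0$.

\section{Upper estimates at the leading edge}\label{sec:upper}

Let $g_\tau(y)=(4\pi\tau)^{-N/2}e^{-\|y\|^2/(4\tau)}$ be the heat kernel. For $D>0$, $b\in\R$ and a bounded measurable $f$, set
\[
\I_{D,b}f(t,x)=\int_0^t\!\!\int_{\R^N}e^{-bs}g_{Ds}(y)\,f(t-s,x-y)\,dy\,ds .
\]
This operator preserves order. If $z$ is $u$ or $v$, or an affine function of one of them, and $D$ is the corresponding diffusivity, Duhamel's formula reads
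\begin{equation}\label{duhamel}
z(t,\cdot)=e^{-bt}g_{Dt}*z(0,\cdot)+\I_{D,b}\big[(\partial_t-D\Delta+b)z\big](t,\cdot).
\end{equation}

Each of the pairs $(w,D_0)=(u,d)$, $(v,1)$, $(1-u,d)$ satisfies $(\partial_t-D_0\Delta+K)w\ge0$. For the last one, this is because $uF(u,v)\le uF(u,0)\le K(1-u)$. Formula \eqref{duhamel}, started at time $t-s$, therefore gives
\begin{equation}\label{past}
g_{D_0s}*w(t-s,\cdot)\le e^{Ks}\,w(t,\cdot),\qquad 0<s\le t .
\end{equation}
Taking $s=t$ shows that $u$, $v$ and $1-u$ are positive for $t>0$.

Inequality \eqref{past} controls averages of the past of $w$ against its own heat kernel. At the cost of a power, any other heat kernel will do.

\begin{lemma}\label{lem:holder}
Let $w$ be $u$ or $v$, and let $D,b>0$. There are $\theta\in(0,1)$ and $C>0$, depending only on $D,b,d,N,K,M$, such that
\[
\I_{D,b}\,w\le Cw^\theta\qquad\text{on }(0,\infty)\times\R^N .
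\]
\end{lemma}

\begin{proof}
Let $D_0$ be the diffusivity of $w$ and fix $0<\theta<\min\{1,D_0/D,b/K\}$. The number
\[
A=\bigg(\int_{\R^N}\big(g_{Ds}\,g_{D_0s}^{-\theta}\big)^{\frac1{1-\theta}}\,dy\bigg)^{1-\theta}
\]
is finite and independent of $s>0$, since the integrand is a constant multiple of $s^{-N/2}e^{-\beta\|y\|^2/s}$ with $\beta=\frac{1/D-\theta/D_0}{4(1-\theta)}>0$. Write $f(y)=w(t-s,x-y)$, so that $f\le Mf^\theta$. By H\"older's inequality and \eqref{past},
\[
\int g_{Ds}f\le M\int\big(g_{Ds}\,g_{D_0s}^{-\theta}\big)\big(g_{D_0s}f\big)^\theta
\le MA\Big(\int g_{D_0s}f\Big)^\theta\le MAe^{\theta Ks}w(t,x)^\theta .
\]
Multiplying by $e^{-bs}$ and integrating in $s$ gives the claim, with $C=MA/(b-\theta K)$.
\end{proof}

\begin{proposition}\label{prop:starve}
There are $\theta\in(0,1)$ and $C>0$ such that
\begin{equation}\label{starve}
v\le Me^{-at}+Cu^\theta\qquad\text{on }(0,\infty)\times\R^N .
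\end{equation}
\end{proposition}

\begin{proof}
Since $G(u,v)\le G(u,0)\le-a+Ku$, we have $(\partial_t-\Delta+a)v\le KMu$. By \eqref{duhamel}, $v\le Me^{-at}+KM\,\I_{1,a}u$. Now apply Lemma~\ref{lem:holder}.
\end{proof}

The upper estimates follow. As $F(u,v)\le F(0,0)$, formula \eqref{duhamel} with $b=-F(0,0)$ gives $u(t,\cdot)\le e^{F(0,0)t}g_{dt}*u_0$. If $u_0$ is supported in $\{\|x\|\le\rho\}$ and $ct\ge\rho$, then
\[
\sup_{\|x\|\ge ct}u(t,x)\le\frac{\|u_0\|_{L^1}}{(4\pi dt)^{N/2}}\exp\Big(\frac{(c^*t)^2-(ct-\rho)^2}{4dt}\Big),
\]
which tends to $0$ when $c>c^*$. The same computation, based on $G(u,v)\le G(1,0)$, shows that $\sup_{\|x\|\ge ct}v(t,x)\to0$ when $c>c^{**}$. By \eqref{starve}, this limit also holds when $c>c^*$. We have proved part $(i)$ of both theorems and the second limit in Theorem~\ref{th:slow}~$(ii)$.

\section{Spreading of $u$ and the intermediate zone}\label{sec:prey}

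Given $c_0>0$, we say that a property of $(t,x)$ holds \emph{behind the speed $c_0$} if, for every $c\in[0,c_0)$, there is $T$ such that it holds whenever $t\ge T$ and $\|x\|\le ct$. Only $T$ may depend on $c$.

The next lemma says that a function which grows wherever it is small cannot remain small.

\begin{lemma}\label{lem:barrier}
Let $D,r>0$ and $0<c_0\le2\sqrt{Dr}$, and let $w\in C^{1,2}((0,\infty)\times\R^N)$ be positive. Suppose that for every $\eta>0$ there is $\delta_\eta>0$ such that the implication
\begin{equation}\label{growth}
w\le\delta_\eta\quad\Longrightarrow\quad(\partial_t-D\Delta)w\ge(r-\eta)w
\end{equation}
holds behind the speed $c_0$. Then $w\ge\delta_{r/2}$ behind the speed $c_0$.
\end{lemma}

\begin{proof}
Put $\varepsilon=\delta_{r/2}$ and fix $0\le c<c'<c_0$. Since $c^2<4Dr$, we can choose $k>1$ and $\eta\in(0,r/4)$, and then a large $R$, so that
\[
\frac{c^2}{4D(1-1/k)}<r-2\eta,\qquad \frac{DNk}{R^2}\le\frac\eta2,\qquad
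\frac{c\,\varepsilon k\sqrt N}{R\,\delta_\eta}\le\eta .
\]
Take $T\ge2/\eta$ so large that $(c'-c)T\ge2\sqrt NR$ and that \eqref{growth} holds, both for $\eta$ and for $r/2$, in the region $\{t\ge T,\ \|x\|\le c't\}$. Let $m=\min_{\|x\|\le c'T}w(T,x)>0$. We show that
\[
w(t_0,x_0)>\varepsilon\qquad\text{whenever }t_0>\max\{T,\varepsilon T/m\}\text{ and }\|x_0\|\le ct_0 .
\]

Set $\xi=x_0/t_0$ and $\phi(y)=\prod_{i=1}^N\cos(y_i/R)$, and consider
\[
\psi(t,x)=\varepsilon\,\frac t{t_0}\,\phi(x-t\xi)^k
\quad\text{on the tube}\quad
T\le t\le t_0,\quad x-t\xi\in\Big[-\frac{\pi R}2,\frac{\pi R}2\Big]^N .
\]
The tube lies in the above region. We have $\psi\le\varepsilon=\psi(t_0,x_0)$ and $\|\nabla\psi\|\le\varepsilon k\sqrt N/R$. Where $\psi>0$, write $q=\nabla\psi/\psi$. Since $\Delta\phi=-N\phi/R^2$,
\begin{equation}\label{psi}
\begin{split}
\frac{(\partial_t-D\Delta)\psi}{\psi}
&=\frac1t+\frac{DNk}{R^2}-\xi\cdot q-D\Big(1-\frac1k\Big)\|q\|^2\\
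&\le\eta+c\|q\|-D\Big(1-\frac1k\Big)\|q\|^2 .
\end{split}
\end{equation}

At $t=T$ we have $\psi<m\le w$, and on the side of the tube $\psi=0<w$. If $\psi<w$ fails somewhere in the tube, there is a point of contact with least time. At that point $0<w=\psi\le\varepsilon$ and $(\partial_t-D\Delta)w\le(\partial_t-D\Delta)\psi$. There are two cases.
\begin{itemize}
\item If $w\le\delta_\eta$, we maximize over $\|q\|$ and bound \eqref{psi} by $\eta+\frac{c^2}{4D(1-1/k)}<r-\eta$. This contradicts \eqref{growth} for $\eta$.
\item If $w>\delta_\eta$, then $c\|q\|\le c\,\varepsilon k\sqrt N/(R\delta_\eta)\le\eta$, so \eqref{psi} is at most $2\eta<r/2$. As $w\le\delta_{r/2}$, this contradicts \eqref{growth} for $r/2$.
\end{itemize}
Hence $\psi<w$ throughout the tube, and in particular at $(t_0,x_0)$.
\end{proof}

We apply this first to the prey. By \eqref{starve} and $u\le u^\theta$,
\begin{equation}\label{preyrate}
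F(u,v)\ge F(0,0)-K(u+v)\ge F(0,0)-C'u^\theta-KMe^{-at},
\end{equation}
where $C'=K(1+C)$. Thus $w=u$ satisfies \eqref{growth} for all large $t$ and all $x$, with $D=d$, $r=F(0,0)$ and $\delta_\eta=(\eta/(2C'))^{1/\theta}$. Lemma~\ref{lem:barrier} provides $\varepsilon_1\in(0,1/2]$ such that
\begin{equation}\label{prey}
u\ge\varepsilon_1\qquad\text{behind the speed }c^* .
\end{equation}
We can now prove the counterpart of Proposition~\ref{prop:starve}.

\begin{proposition}\label{prop:recover}
For every $\alpha\in(0,1/2]$ there are $C_\alpha,\theta_\alpha>0$ such that
\begin{equation}\label{recover}
1-u\le2\alpha+C_\alpha v^{\theta_\alpha}\qquad\text{behind the speed }c^* .
\end{equation}
\end{proposition}

\begin{proof}
Let $z=1-\alpha-u$, let $\chi$ be the indicator function of $\{u<\varepsilon_1\}$, and let $b>0$ be the minimum of $\sigma F(\sigma,0)$ over $\varepsilon_1\le\sigma\le1-\alpha$. Considering separately $u<\varepsilon_1$, $\varepsilon_1\le u\le1-\alpha$ and $u>1-\alpha$, we see that $bz\le uF(u,0)+b\chi$. Hence
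\[
(\partial_t-d\Delta+b)z=bz-uF(u,v)\le Kv+b\chi .
\]
By \eqref{duhamel} and Lemma~\ref{lem:holder}, applied this time to $v$,
\[
z\le e^{-bt}+C_\alpha v^{\theta_\alpha}+b\,\I_{d,b}\chi .
\]
It remains to bound the last term. Choose $L$ so that the probability measure $be^{-bs}g_{ds}(y)\,dy\,ds$ on $(0,\infty)\times\R^N$ has mass at most $\alpha/2$ outside $\{s\le L,\ \|y\|\le L\}$. Let $0\le c<c'<c^*$. For large $t$, the conditions $\|x\|\le ct$, $s\le L$ and $\|y\|\le L$ imply $\|x-y\|\le c'(t-s)$, and so $\chi(t-s,x-y)=0$ by \eqref{prey}. Therefore $e^{-bt}+b\,\I_{d,b}\chi\le\alpha$ behind the speed $c^*$, which gives \eqref{recover}.
\end{proof}

Suppose now that $c^{**}<c_1<c_2<c^*$. By Section~\ref{sec:upper}, $v$ tends to $0$ uniformly on $c_1t\le\|x\|\le c_2t$. Hence \eqref{recover} yields
\[
\limsup_{t\to\infty}\ \sup_{c_1t\le\|x\|\le c_2t}|1-u(t,x)|\le2\alpha .
\]
Letting $\alpha\to0$ finishes the proof of Theorem~\ref{th:slow}~$(ii)$.

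\section{Lower estimates in the final zone}\label{sec:final}

Let $c_0=\min\{c^*,c^{**}\}$. We apply Lemma~\ref{lem:barrier} twice more.

\paragraph{Step 1: the predator persists.} By \eqref{recover}, behind the speed $c_0$ we have
\[
G(u,v)\ge G(1,0)-K(1-u)-Kv\ge G(1,0)-2K\alpha-K\big(C_\alpha v^{\theta_\alpha}+v\big).
\]
Given $\eta>0$, choose $\alpha\in(0,1/2]$ with $2K\alpha\le\eta/2$, and then $\delta_\eta>0$ with $K(C_\alpha\delta_\eta^{\theta_\alpha}+\delta_\eta)\le\eta/2$. Then $w=v$ satisfies \eqref{growth} with $D=1$ and $r=G(1,0)$. Since $c_0\le c^{**}$, there is $\varepsilon_2>0$ such that
\begin{equation}\label{predator}
v\ge\varepsilon_2\qquad\text{behind the speed }c_0 .
\end{equation}

\paragraph{Step 2: the prey stays away from $1$.} As $F(1,\varepsilon_2)<F(1,0)=0$, continuity gives $\varepsilon_3\in(0,1)$ such that $-\sigma F(\sigma,\varepsilon_2)\ge F(0,0)(1-\sigma)$ for $1-\varepsilon_3\le\sigma\le1$. By \eqref{predator}, behind the speed $c_0$ the inequality $1-u\le\varepsilon_3$ implies
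\[
(\partial_t-d\Delta)(1-u)=-uF(u,v)\ge-uF(u,\varepsilon_2)\ge F(0,0)(1-u).
\]
So $w=1-u$ satisfies \eqref{growth} with $D=d$, $r=F(0,0)$ and $\delta_\eta=\varepsilon_3$ for every $\eta$. Since $c_0\le c^*$, we conclude that $1-u\ge\varepsilon_3$ behind the speed $c_0$.

\medskip
Together with \eqref{prey} and \eqref{predator}, this proves \eqref{final} for every $c\in[0,c_0)$, with $\varepsilon=\min\{\varepsilon_1,\varepsilon_2,\varepsilon_3\}$. Theorems~\ref{th:slow} and~\ref{th:fast} are proved.\hfill\rule{0.5em}{0.5em}

\begin{remark}
The explicit form of \eqref{starve} gives more than the speed of the prey. Let $\underline U$ and $\overline U$ solve
\[
(\partial_t-d\Delta)\underline U=\underline U\big(F(0,0)-C'\underline U^{\theta}\big),\qquad
(\partial_t-d\Delta)\overline U=\overline UF(\overline U,0),
\]
both with initial value $u_0$. By \eqref{preyrate}, $u$ is a super-solution of
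\[
(\partial_t-d\Delta)w=w\big(F(0,0)-C'w^\theta-KMe^{-at}\big),
\]
while $\exp\big(-KM\int_0^te^{-as}ds\big)\,\underline U$ is a sub-solution. Also, $u$ is a sub-solution of the equation for $\overline U$. The scalar comparison principle thus gives
\[
e^{-KM/a}\,\underline U\le u\le\overline U\qquad\text{on }(0,\infty)\times\R^N .
\]
The two scalar KPP equations have the same linearization at $0$. For small level sets of $u$, this reduces the question of the lag behind $c^*t$, raised in \cite[Remark 2.3]{DGM}, to a scalar one. We do not pursue it here.
\end{remark}

\end{document}
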